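\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[hmargin=2.8cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\ba}{\mathbf a}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\id}{id}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Where the Calabi quasi-state equals symplectic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The complement of the coordinate hyperplanes in $\C P^n$ is a domain $\T^n\times\Delta\subset T^*\T^n$. It therefore carries both the Calabi quasi-state and Viterbo's symplectic homogenization. We prove that, for any open $V\subset\Delta$, the two agree on $\T^n\times V$ if and only if deleting one cotangent fiber from this set leaves a set of topological measure zero. For convex $V$ we reduce this condition to finite linear algebra. For instance, the functionals agree on $\T^n\times s\Delta$ exactly when $s\le\frac1{n+1}$. This answers a question of Polterovich in all dimensions.
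\end{abstract}

\section{Introduction and results}

A function supported near the Clifford torus can be viewed as a Hamiltonian either on $\C P^n$ or on $T^*\T^n$. On $\C P^n$ one can apply to it the Calabi quasi-state $\zeta$ of Entov and Polterovich \cite{EP2}. On $T^*\T^n$ one can apply the functional $\eta_0$, the value at $p=0$ of Viterbo's symplectic homogenization \cite{Vi}. Polterovich asked whether the two agree on some neighborhood of the torus.

Monzner and Zapolsky \cite{MZ} settled the case $n=1$: on a sphere of area $1$, the functionals agree on the annulus $S^1\times(-r,r)$ precisely when $r\le\frac14$. For $n\ge2$ they found neighborhoods on which the functionals differ. To our knowledge, no neighborhood on which they agree was known. We give a necessary and sufficient condition for agreement, valid for every $n$ and every torus-invariant neighborhood.

\subsection{The functionals}\label{ss_fun}

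Let lines in $\C P^n$ have area $1$, let $\T^n=\R^n/\Z^n$, and put
$$\lambda=\tfrac1{n+1},\qquad v_0=e_1+\dots+e_n,\qquad v_k=-e_k\quad(1\le k\le n),$$
$$\Delta=\{p\in\R^n\mid\langle v_i,p\rangle<\lambda\text{ for }i=0,\dots,n\}.$$
The standard torus action has a moment map $\Phi\colon\C P^n\to\overline\Delta$. Let $D$ be the union of the coordinate hyperplanes. Action-angle coordinates identify $\C P^n-D$ with $\T^n\times\Delta\subset T^*\T^n$, and the Clifford torus $L$ with the zero section. For open $V\subset\Delta$ we write $U_V=\T^n\times V$. Functions in $C_c(U_V)$ are extended by zero to both manifolds.

Fix a field $\Bbbk$, to be used for all homology groups on both manifolds, and give $L$ the translation-invariant spin structure. The Floer homology of $L$ in $\C P^n$ is nonzero, because the boundaries of its $n+1$ Maslov $2$ disks add up to zero \cite{Cho,BC}. Let $\ell(H)$ and $\ell_0(H)$ be the Lagrangian spectral invariants of the unit for $L\subset\C P^n$ \cite{LZ} and for $L\subset T^*\T^n$ \cite{MVZ}, respectively. They are monotone and $C^0$-Lipschitz in $H$, and they satisfy the triangle inequality. Our functionals are
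\begin{equation}\label{eq_def}
\zeta(f)=\lim_{m\to\infty}\frac{\ell(mf)}m,\qquad \eta_0(f)=\lim_{m\to\infty}\frac{\ell_0(mf)}m .
\end{equation}

The usual definition of $\zeta$ has the Hamiltonian spectral invariant $c$ of $[\C P^n]$ in place of $\ell$. The limit is the same. Indeed, if $\overline H$ generates the reversed isotopy, then $-c(\overline H)\le\ell(H)\le c(H)$ by \cite{LZ}, and $c(H)+c(\overline H)$ is bounded by \cite{EP1}. That $\eta_0$ is Viterbo's homogenization at $0$ is \cite[Theorem 1.1]{MVZ}. That paper is written over $\Z/2$; for other fields we take \eqref{eq_def} as the definition.

We will use that $\zeta(-f)=-\zeta(f)$, and that the triangle inequality gives $\zeta(f)\le\ell(f)$ and $\eta_0(f)+\eta_0(-f)\ge0$. The topological measure $\tau$ of $\zeta$ is given on open sets by
$$\tau(O)=\sup\{\zeta(g)\mid g\in C_c(O),\ 0\le g\le1\}.$$

\subsection{Arbitrary neighborhoods}

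Let $F=\{0\}\times\R^n$ be a cotangent fiber.

\begin{thm}\label{thm_A}
Let $V\subset\Delta$ be open. Then $\zeta=\eta_0$ on $C_c(U_V)$ if and only if $\tau(U_V-F)=0$.
\end{thm}

For $n=1$ and $V=(-r,r)$, the set $U_V-F$ is an open disk of area $2r$. Its topological measure vanishes exactly when $2r\le\frac12$, so we recover the theorem of \cite{MZ}. In any dimension a short argument verifies the condition for small $V$ (Remark \ref{rem_small}). Thus the answer to Polterovich's question is positive.

The theorem comes from an inequality involving both functionals.

\begin{prop}\label{prop_conv}
Suppose that $f,g\in C(\C P^n)$ and $k\in C_c(T^*\T^n)$ satisfy
$$f(q\cdot x)\ge g(x)+k(q,\Phi(x))\qquad\text{for all }q\in\T^n,\ x\in\C P^n.$$
Then $\ell(f)\ge\ell(g)+\ell_0(k)$, and hence $\zeta(f)\ge\zeta(g)+\eta_0(k)$.
\end{prop}

\subsection{Convex neighborhoods}

If $0\notin V$, both functionals vanish on $C_c(U_V)$. For convex $V\ni0$ we can decide explicitly whether they agree. Write $h_V(\alpha)=\sup_{p\in V}\langle\alpha,p\rangle$.

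\begin{defin}
A function $\varphi\colon\Z^n\to\Bbbk$ is \emph{$V$-additive} if
$$\varphi(\alpha+\beta)=\varphi(\alpha)+\varphi(\beta)\qquad\text{whenever}\qquad h_V(\alpha)+h_V(\beta)\le\lambda .$$
\end{defin}

\begin{thm}\label{thm_B}
Let $V\subset\Delta$ be open and convex, with $0\in V$. The following are equivalent:
\begin{enumerate}
\item $\zeta=\eta_0$ on $C_c(U_V)$;
\item $\ell(H)=\ell_0(H)$ for every $H\in C_c^\infty([0,1]\times U_V)$;
\item $\varphi(v_0)+\dots+\varphi(v_n)=0$ for every $V$-additive function $\varphi$.
\end{enumerate}
\end{thm}

Only finitely many lattice vectors have $h_V\le\lambda$, so (iii) is a finite computation. It says that the relation $v_0+\dots+v_n=0$ follows from short relations.

\begin{coroll}\label{cor}
For each of the following neighborhoods $V\subset\Delta$ of $0$, the stated inequality is necessary and sufficient for $\zeta=\eta_0$ on $C_c(U_V)$.
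\begin{enumerate}
\item The simplex $\{\langle v_i,p\rangle<c_i\text{ for all }i\}$: $c_0+\dots+c_n\le\lambda$. In particular, for $V=s\Delta$ the condition is $s\le\frac1{n+1}$.
\item The box $\prod_k(-a_k,b_k)$: $\max_k(a_k+b_k)\le\lambda$.
\item The Euclidean ball $\{|p|<r\}$, for $n\ge2$: $r(1+\sqrt{n-1})\le\lambda$.
\end{enumerate}
\end{coroll}

Item (ii) contains both the two-dimensional theorem and the higher-dimensional counterexamples of \cite{MZ}; the latter have $a_1=\lambda$.

\begin{rem}
Section 1.4 of \cite{MVZ} asks the analogous question for quasi-morphisms. Theorem \ref{thm_B} answers it for $\C P^n$. Condition (iii) holds exactly when the homogenizations of $c$ and $\ell_0$ agree on all Hamiltonian isotopies compactly supported in $U_V$. The former is the Entov--Polterovich quasi-morphism, up to normalization and the Calabi homomorphism.
\end{rem}

\subsection{Methods and related work}

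Proposition \ref{prop_conv} follows from the product formula for spectral invariants \cite{EP3,LZ} and the standard shear associated with a Hamiltonian group action. Its proof needs nothing from section \ref{s_src} except the elementary Lemma \ref{lem_bound}.

For Theorem \ref{thm_B} we regard a Floer strip in $\C P^n$ as a strip in $T^*\T^n$ with logarithmic singularities, and we allow singularities of any lattice charge. The principle that adding a divisor deforms Floer theory by the superpotential is well known; see \cite{To,BSV}. The closest quantitative work is Shelukhin's. He used a deformation argument to remove a divisor in \cite{Sh1}. In \cite{Sh2} he proved Viterbo's spectral bound for tori using filtered Seidel--Solomon operations \cite{SS}, and our maps $\theta_\alpha$ are modeled on these operations. The necessity of (iii) also uses the Abbondandolo--Schwarz isomorphism \cite{AS,APS}.

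\section{Floer strips with point sources}\label{s_src}

Write points of $T^*\T^n$ as $p+iq\in\C^n/i\Z^n$. Our conventions are
$$\omega=dp\wedge dq,\qquad\omega(X_H,\cdot)=-dH,\qquad\cA(x)=\int_0^1H_t(x)\,dt-\int_xp\,dq.$$
Chords begin and end on $L$. The Floer complex $(C_*(H),d_0)$ is graded so that its homology is $H_*(\T^n)$, and $d_0$ decreases $\cA$. The action of a chain is the largest action of a chord occurring in it. Let $Z=\R\times[0,1]$, with coordinate $z=s+it$, and put $\bar\partial=\partial_s+i\partial_t$.

In this section $V\subset\R^n$ is bounded, open and convex, and $Q\subset V$ is a compact convex neighborhood of $0$. Hamiltonians are constant outside $\T^n\times Q$. We also allow monotone homotopies: these depend on $s$ in a bounded interval and satisfy $\partial_sH\le0$.

\subsection{The equation and its estimates}\label{ss_eq}

For $a$ in the interior of $Z$ let
$$b_a(z)=\frac{e^{\pi z}-e^{\pi a}}{e^{\pi z}-e^{\pi\bar a}}.$$
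This function has a simple zero at $a$ and modulus $1$ on $\partial Z$. For $a\in\partial Z$ the formula gives $b_a=1$. A \emph{configuration} $\ba$ is a finite list of \emph{sources} $a_k\in Z$ with \emph{charges} $\alpha_k\in\Z^n$. Put
$$\Gamma_\ba=-\frac1{2\pi}\sum_k\alpha_k\log b_{a_k}.$$
Away from the sources this is a well-defined map to $\C^n/i\Z^n$. A \emph{solution} from a chord $x$ to a chord $y$ is a map $u=w+\Gamma_\ba$, with $w$ continuous on $Z$, such that
\begin{equation}\label{eq_src}
\bar\partial w=iX_H(w+\Gamma_\ba),\qquad\operatorname{Re}w|_{\partial Z}=0,\qquad u(-\infty,\cdot)=x,\quad u(+\infty,\cdot)=y.
\end{equation}
Away from the sources, $u$ solves Floer's equation. Near an interior point of nonzero total charge, $u$ lies outside the support of $X_H$, so $w$ is holomorphic there. The key feature of \eqref{eq_src} is the following: \emph{the equation does not change if we delete a source on $\partial Z$, or merge coinciding sources and add their charges.}

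\begin{lemma}\label{lem_bound}
Let $w\colon Z\to\C^n$ be bounded, with $\operatorname{Re}w|_{\partial Z}=0$ and $|\bar\partial w|\le A$. Then $\|\operatorname{Re}w\|_\infty$, and the $L^4$ norm of $\nabla w$ on each unit square, are at most $CA$. Here $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Extend $w$ to $\R\times\R/2\Z$ by $w(s,-t)=-\overline{w(s,t)}$. Its mean $\mu(s)$ over $t$ is imaginary, and $|\mu'|\le A$. On functions of mean zero, Fourier series show that $\bar\partial$ is inverted by convolution with a kernel that has a simple pole and decays exponentially. This kernel is integrable, so $|w-\mu|\le CA$. The interior $L^4$ estimate for $\bar\partial$ gives the gradient bound.
\end{proof}

To measure energy we compress the fibers into $V$. Choose affine functions $l_i$ such that the polytope $\{l_i>0\text{ for all }i\}$ contains $Q$ and lies in $V$. On this polytope let
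$$G(p)=\tfrac12|p|^2+\sum_i\vartheta(l_i(p)).$$
Here $\vartheta$ is smooth and convex on $(0,\infty)$, vanishes outside a small neighborhood of $0$, and equals $\frac1{4\pi}l\log l$ plus an affine function near $0$. Then $\nabla G$ is a diffeomorphism onto $\R^n$. Its inverse $P\colon\R^n\to V$ is the identity near $Q$, and $DP$ is symmetric and positive definite. So $\omega_P=d(P(p)\,dq)$ is a symplectic form compatible with $i$, for which $X_H$ is still the Hamiltonian vector field of $H$.

\begin{lemma}\label{lem_energy}
Every solution satisfies
$$0\le\int_Z\omega_P(\partial_su,i\partial_su)\,ds\,dt\le\cA(x)-\cA(y)+\sum_kh_V(\alpha_k).$$
\end{lemma}

\begin{proof}
Since $h_V$ is nonnegative and subadditive, we may assume that the sources are distinct and interior. Remove small disks around them and apply Stokes' theorem as in the usual energy identity. The additional boundary terms are $-\oint P(p)\,dq$, taken counterclockwise. In polar coordinates $(r,\theta)$ at $a_k$ we have $dq=(-\frac{\alpha_k}{2\pi}+O(r))\,d\theta$ along the circle. As $P$ takes values in $V$, the corresponding term is at most $h_V(\alpha_k)+O(r)$.
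\end{proof}

\subsection{Moduli spaces}

We use three kinds of oriented two-dimensional families of configurations, called \emph{cells}:
\begin{itemize}
\item $Z(\alpha)$: one source of charge $\alpha$, anywhere in $Z$;
\item $Z^+(\alpha)$: one source of charge $\alpha$, anywhere in $\{s\ge0\}$;
\item $Y(\alpha,\beta)$: sources $it_1,it_2$ of charges $\alpha,\beta$, where $0\le t_1\le t_2\le1$.
\end{itemize}
The first two have the complex orientation, and the third is oriented by $dt_2\wedge dt_1$. Let $I(\alpha)$ be the family of one source $it$ of charge $\alpha$, oriented by $t\in[0,1]$. After deleting and merging sources,
\begin{equation}\label{eq_bd}
\begin{aligned}
\partial Z^+(\alpha)&=-I(\alpha)+\text{two horizontal edges},\\
\partial Y(\alpha,\beta)&=I(\alpha)+I(\beta)-I(\alpha+\beta).
\end{aligned}
\end{equation}

Let $\Sigma$ be a product of $m$ cells, stratified by its faces and by the coincidences among the sources. Let $\cM(x,y;\Sigma)$ be the space of pairs consisting of $\ba\in\Sigma$ and a solution from $x$ to $y$. Its \emph{index} is $|x|-|y|+2m$.

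If $H$ is independent of $s$ and all cells are of the first kind, we can divide by translations, discarding the stationary strips without sources. We call the quotient a space of \emph{differential type}. Its expected dimension is the index minus one. In all cases, \emph{rigid} means of expected dimension zero.

\begin{lemma}\label{lem_moduli}
After an arbitrarily small perturbation of $H$ in $\T^n\times Q$, the following hold for all $x,y,\Sigma$.
\begin{enumerate}
\item Over a stratum of codimension $r$, the space $\cM(x,y;\Sigma)$ is cut out transversally. Its dimension there is the index minus $r$.
\item The rigid spaces are finite oriented sets, and they lie over the open strata.
\item The spaces of expected dimension one are oriented $C^1$ manifolds, whose boundary is the part lying over the codimension one faces of $\Sigma$. Their noncompact ends correspond bijectively to broken pairs of rigid solutions, between which the cells are distributed. The piece that escapes to infinity is of differential type.
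\end{enumerate}
\end{lemma}

A perturbed homotopy is monotone up to an arbitrarily small error. Such errors will not matter, and we omit them.

\begin{proof}
\textbf{Fredholm setting.} First make the chords nondegenerate. Near a solution $w_0+\Gamma_{\ba_0}$, write
$$u=w_0+\eta+\Gamma_\ba-\rho(s)\big(\Gamma_\ba(-\infty)-\Gamma_{\ba_0}(-\infty)\big).$$
Here $\eta\in W^{1,3/2}(Z,\C^n)$ has imaginary boundary values, and $\rho$ is $1$ near $-\infty$ and $0$ near $+\infty$. Note that $\Gamma_\ba(-\infty)=-i\sum\alpha_k\operatorname{Im}a_k$ and $\Gamma_\ba(+\infty)=0$.

We claim that $(\eta,\ba)\mapsto\bar\partial(u-\Gamma_\ba)-iX_H(u)\in L^{3/2}$ is $C^1$, even where sources collide or reach $\partial Z$. We have
$$\partial_a\log b_a=\frac{-\pi}{e^{\pi(z-a)}-1},\qquad\partial_{\bar a}\log b_a=\frac{\pi}{e^{\pi(z-\bar a)}-1}.$$
So $\partial_\ba u$ has only simple poles and decays exponentially, and it is therefore a continuous function of $\ba$ with values in $L^{3/2}$. The matrix $DX_H(u)$ is bounded, and it varies continuously with $(\eta,\ba)$ in the $L^2$ distance. Since $W^{1,3/2}\subset L^6$, H\"older's inequality shows that
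$$\mathbf D_u=\bar\partial-iDX_H(u)\colon W^{1,3/2}\to L^{3/2}$$
varies continuously in norm. By dominated convergence, $DX_H(u)\,\partial_\ba u$ is continuous in $L^{3/2}$. This proves the claim. Zeros of the map have bounded $\bar\partial w$, so they are solutions in our sense.

At a solution, $\mathbf D_u$ is an ordinary Floer operator of index $|x|-|y|$, with smooth coefficients, on the trivial bundle over $Z$. Operators of this form with fixed asymptotics make up a convex set. Hence the coherent orientations of the Floer complex orient $\det\mathbf D_u$, compatibly with gluing and in a way that depends only on $u$. Together with the orientation of $\Sigma$, this orients the moduli spaces.

\textbf{Transversality.} On a fixed stratum, delete and merge sources as above, and discard those of charge zero. The nonlinear term vanishes near the remaining sources, so the problem is smooth in the usual $W^{1,4}$ setting. By the Sard--Smale theorem, it suffices to show that $\mathbf D_u$ becomes onto when variations of $H$ are included.

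Suppose that $H$ is independent of $s$. If $u$ is stationary, then $\mathbf D_u$ is invertible. Otherwise we use the argument of \cite[Theorems 4.3 and 5.1]{FHS}. The proof that regular points of $u$ are dense is local in $t$, so it applies on each horizontal substrip free of sources. On an end of $Z$, the map $u$ lies in the interior of $\T^n\times Q$, where $H$ may be varied. There the cited argument shows that an element of the cokernel annihilating all variations of $H$ vanishes. By unique continuation it vanishes everywhere.

For homotopies we can use variations depending on $(s,t)$, since $u$ lies in the interior of $\T^n\times Q$ near $\partial Z$. This proves (i). The $C^1$ implicit function theorem then gives the manifold structure and the boundary described in (iii).

\textbf{Compactness.} The right-hand side of the equation in \eqref{eq_src} is bounded independently of $\ba$. By Lemma \ref{lem_bound}, any sequence of the maps $w$, or of their translates, has a locally uniformly convergent subsequence. We may assume that each source converges or escapes to infinity. In the second case its term in $\Gamma_\ba$ tends locally to an imaginary constant. The equation passes to the limit by dominated convergence. Thus there is no bubbling.

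At distance at least $1$ from the sources, the maps $u$ solve Floer's equation in a fixed compact set. Their energy is bounded by Lemma \ref{lem_energy}. The usual argument now gives convergence to a broken solution, whose indices add up to the original index.

By (i), a piece of differential type has index at least $1$, and any other piece has index at least $0$. Equality forces the piece to lie over an open stratum. So rigid spaces are compact, and one-dimensional spaces break only into two rigid pieces with distinct interior sources. On the neck between them the equation is Floer's, and the standard gluing theorem at a nondegenerate chord applies.
\end{proof}

We always count solutions modulo permutations of identical cells. These permutations preserve orientation, and their fixed sets are unions of strata of codimension at least two. They therefore act freely on the spaces in (ii) and (iii).

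\subsection{The Floer complex of the Clifford torus}

Suppose that $Q\subset\Delta$, so that $H$ extends to $\C P^n$ by a constant. Let $T$ be a variable of degree $-2$, and put $\cA(T^mx)=\cA(x)-m\lambda$. Let $d_m$ count the rigid solutions of differential type over all products $\prod_iZ(v_i)^{m_i}$ with $\sum m_i=m$.

\begin{lemma}\label{lem_CP}
For generic $H$, the filtered Floer complex of $L\subset\C P^n$ is
$$\Big(C_*(H)\otimes\Bbbk[T^{\pm1}],\ d=\sum_{m\ge0}T^md_m\Big).$$
Its unit is represented by a cycle $\xi=\xi_0+T\xi_1+\cdots$, where $\xi_0$ represents the unit in $(C_*(H),d_0)$.
\end{lemma}

\begin{proof}
In subsection \ref{ss_eq} take $l_i=\lambda-\langle v_i,p\rangle$. Then $G$ is the symplectic potential of a compatible toric complex structure $J$ on $\C P^n$, equivariantly biholomorphic to the standard one \cite{Ab}. The map $(q,p)\mapsto(q,P(p))$ identifies $\C^n/i\Z^n$ holomorphically with $\C P^n-D$, and it is the identity on $\T^n\times Q$. The affine coordinates on $\C P^n$ are $e^{2\pi(p_k+iq_k)}$. This $J$ is regular for spheres and disks \cite{Cho}. It is regular for strips when $H$ is generic, by the argument above.

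A Floer strip in $\C P^n$ is holomorphic near $D$. A point where its $i$-th homogeneous coordinate vanishes to order $r$ amounts to $r$ coinciding sources of charge $v_i$. A disk with boundary on $L$ and intersection number $m$ with $D$ has Maslov index $2m$ and area $m\lambda$. So a strip meeting $D$ with total multiplicity $m$ has index $|x|-|y|+2m$ and weight $T^m$. By Lemma \ref{lem_moduli}, the strips of index one are exactly the solutions counted by the $d_m$, and their sources are distinct.

Along such a strip, the trivial bundle $u^*T\C P^n(-\log D)$ is a subsheaf of $u^*T\C P^n$, with quotient $\bigoplus_kT_{a_k}Z$. This identifies the determinant line of the linearization in $\C P^n$ with $\det\mathbf D_u\otimes\det_\R\C^m$. The modification is complex linear and takes place in the interior, and the boundary trivialization is the one defining our spin structure. So the two orientation rules agree.

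Finally, the unit counts disks with one output puncture. Define it using $J$ and a Hamiltonian vector field supported in $\T^n\times Q$. These disks intersect $D$ nonnegatively, and those missing $D$ are the disks defining the unit in $T^*\T^n$.
\end{proof}

\subsection{Strips with one source}

Let $\theta_\alpha\colon C_*(H)\to C_{*+1}(H)$ count the rigid solutions of differential type over $Z(\alpha)$. Thus
\begin{equation}\label{eq_d1}
d_1=\theta_{v_0}+\dots+\theta_{v_n}.
\end{equation}

Lift the initial point of each chord to $\R^n$. For a solution with interior sources, the path $u(\cdot,0)$ then has a class $\nu(u)\in\Z^n$. Given a homomorphism $\psi\colon\Z^n\to\Bbbk$, let $m_\psi$ count ordinary rigid strips with weight $\psi(\nu(u))$. It induces the Bockstein map of the local system $\Bbbk[\epsilon]/(\epsilon^2)$ with holonomy $1+\epsilon\psi$.

\begin{lemma}\label{lem_theta}
\begin{enumerate}
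\item The map $\theta_\alpha$ anticommutes with $d_0$ and raises action by at most $h_V(\alpha)$.
\item It commutes with monotone continuation maps, up to a homotopy that raises action by at most $h_V(\alpha)$.
\item On homology, $\theta_\alpha[m_\psi\xi_0]=\pm\psi(\alpha)[\xi_0]$, where the sign depends only on conventions.
\end{enumerate}
\end{lemma}

\begin{proof}
The action bounds are Lemma \ref{lem_energy}. Consider the one-dimensional spaces of differential type over $Z(\alpha)$; for these $|x|=|y|$. A boundary point has its source on $\partial Z$. It is therefore an ordinary strip of index zero, hence stationary. For $x=y$ there are two such points, one for each side of $Z$, and their signs are opposite. Counting ends and boundary points proves (i).

Now count them with weight $\psi(\nu(u))$. When $a$ is close to the lower side of $Z$, the function $b_a$ winds approximately once along that side. When $a$ is close to the upper side, $b_a$ is close to $1$ on the lower side. So $\nu=-\alpha$ near one boundary point and $\nu=0$ near the other. Since $\nu$ is additive under breaking,
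$$\theta_\alpha m_\psi+m_\psi\theta_\alpha+d_0\theta'+\theta'd_0=\pm\psi(\alpha)\id,$$
where $\theta'$ is the weighted version of $\theta_\alpha$. Apply this to $\xi_0$. The cycle $\theta_\alpha\xi_0$ has degree $n+1$ and so is a boundary. This proves (iii).

For (ii), define the homotopy by counting rigid solutions over $Z(\alpha)$ for the $s$-dependent Hamiltonian. The corresponding one-dimensional spaces have no boundary. Indeed, a source on $\partial Z$ can be moved along $\partial Z$ without changing the equation, whereas boundary points are isolated. The broken ends give the homotopy formula.
\end{proof}

\section{Proofs of the main results and examples}

\subsection{Proof of Proposition \ref{prop_conv} and Theorem \ref{thm_A}}

\begin{proof}[Proof of Proposition \ref{prop_conv}]
Let $N_R=\T^n\times(\R^n/R\Z^n)$, and let $\ell_R$ be the spectral invariant of the unit for $\T^n\times\{0\}\subset N_R$. For large $R$ we regard $k$ as a function on $N_R$.

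We first check that $\ell_R(k)\to\ell_0(k)$. By continuity, we may replace $k$ by a compactly supported Hamiltonian that is regular for the flat complex structure. The strips and continuation strips defining $\ell_R$ lift to $T^*\T^n$. By Lemma \ref{lem_bound}, the lifts lie in a compact set independent of $R$. So for large $R$ the two filtered complexes and their units coincide.

The Lagrangian $L\times\T^n\subset\C P^n\times N_R$ is monotone. Let $\widehat\ell$ be the spectral invariant of its unit. Over a field, the product formula \cite[Theorem 31]{LZ} states that
$$\widehat\ell(f_1\oplus f_2)=\ell(f_1)+\ell_R(f_2).$$
Consider the diffeomorphism
$$\Xi(x,q,p)=(q\cdot x,\ q,\ p-\Phi(x))$$
of $\C P^n\times N_R$. On the dense set where $x\notin D$, it is the cotangent lift of $(q',q)\mapsto(q'+q,q)$. Hence it is symplectic, and it preserves $L\times\T^n$ together with its orientation and spin structure. Therefore $\widehat\ell$ is invariant under $\Xi$.

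Let $\rho\ge0$ be a smooth function on $\R^n/R\Z^n$ vanishing only at $0$, and let $\ve>0$. By the hypothesis and compactness, for large $A$ we have
$$f(q\cdot x)+A\rho(p-\Phi(x))+\ve\ge g(x)+k(q,p)$$
on all of $\C P^n\times N_R$. The left-hand side is $(f\oplus A\rho)\circ\Xi+\ve$. Applying $\widehat\ell$ gives
$$\ell(f)+\ell_R(A\rho)+\ve\ge\ell(g)+\ell_R(k).$$
Here $\ell_R(A\rho)=0$, since $\rho$ vanishes on the Lagrangian. Let $\ve\to0$ and $R\to\infty$. For the last assertion, apply the result to $mf,mg,mk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
Suppose that $\tau(U_V-F)=0$. Given $f\in C_c(U_V)$, put
$$g(q,p)=\min_{q'\in\T^n}\big(f(q+q',p)-f(q',p)\big).$$
This function is continuous, and it vanishes on $F$ and outside a compact subset of $U_V$. So it is a uniform limit of functions in $C_c(U_V-F)$, and $\zeta(g)=0$. Proposition \ref{prop_conv} with $k=f$ gives $\zeta(f)\ge\eta_0(f)$. The same holds for $-f$, whence
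$$0=\zeta(f)+\zeta(-f)\ge\eta_0(f)+\eta_0(-f)\ge0.$$
Thus $\zeta(f)=\eta_0(f)$.

Conversely, suppose that the functionals agree, and let $0\le g\in C_c(U_V-F)$. For each $m$ choose a smooth $W\ge0$ on $\T^n$ with $W(0)=0$ and $W(q)\ge mg(q,p)$. The Hamiltonian $-W(q)$, cut off at sufficiently large $|p|$, has $\ell_0=\max(-W)=0$. Hence $\ell_0(-mg)\ge0$. It follows that $\zeta(g)=-\eta_0(-g)\le0$, so $\tau(U_V-F)=0$.
\end{proof}

\begin{rem}\label{rem_small}
Here is a direct check of the condition for $V=(-r,r)^n$ with $3V\subset\Delta$. Write points of $U_V$ as $(x_1,\dots,x_n)$, with $x_k\in S^1\times(-r,r)$. Given a compact $E\subset U_V-F$, choose a smooth compactly supported $f\ge0$ on this annulus with the following properties: $f\le1$ on the fiber over $0$, and at each point of $E$ all $f(x_k)$ are positive and some $f(x_k)$ exceeds $2$. Let $\vartheta$ be smooth, zero on $(-\infty,2]$ and positive elsewhere. The functions $\vartheta(f(x_k))\prod_lf(x_l)$ Poisson commute and have displaceable supports. So $\zeta$ vanishes on their sum \cite{EP2}. This sum is positive on $E$, and therefore $\tau(U_V-F)=0$.
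\end{rem}

\subsection{Proof of Theorem \ref{thm_B}: sufficiency}

By \eqref{eq_def}, (ii) implies (i). We now show that (iii) implies (ii).

By linear duality, (iii) gives an identity
\begin{equation}\label{eq_rel}
\sum_{i=0}^n[v_i]=\sum_jc_j\big([\alpha_j]+[\beta_j]-[\alpha_j+\beta_j]\big)
\end{equation}
in the $\Bbbk$-vector space with basis $\Z^n$. The sum is finite, and $h_V(\alpha_j)+h_V(\beta_j)\le\lambda$ for each $j$. Consider the cells $\sigma=Z^+(v_i)$ with weight $c_\sigma=1$, and the cells $\sigma=Y(\alpha_j,\beta_j)$ with weight $c_\sigma=c_j$. By \eqref{eq_bd} and \eqref{eq_rel}, the weighted sum of their boundaries consists of horizontal edges only.

By continuity we may take $H$ generic and supported in $\T^n\times Q$, where $Q\subset V$ is a compact convex neighborhood of $0$. Define a $T$-linear map by
$$\Psi x=\sum_{(m_\sigma)}\ \sum_y\ \prod_\sigma(c_\sigma T)^{m_\sigma}\cdot\#\cM\Big(x,y;\prod_\sigma\sigma^{m_\sigma}\Big)\,y,$$
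where we count the spaces of index zero, modulo permutations. Since $|y|=|x|+2\sum m_\sigma$, the sum is finite. The term without cells is the identity.

Count the ends and boundary points of the spaces of index one, with the same weights. No source can escape to $-\infty$, so breaking there contributes $\Psi d_0$. The sources escaping to $+\infty$ come from the cells $Z^+(v_i)$, so by Lemma \ref{lem_CP} breaking there contributes $d\Psi$. The cells are even-dimensional, so the signs are those of an ordinary continuation map.

At a boundary point, exactly one cell is on an edge. This edge is not horizontal, since the equation does not change along a horizontal edge and boundary points are isolated. So it is some $I(\gamma)$. Let $\Sigma'$ be the product of the remaining cells. The oriented space of solutions over $\Sigma'\times I(\gamma)$ does not depend on which cell has $I(\gamma)$ as its edge. It is counted with a weight proportional to the coefficient of $I(\gamma)$ in $\sum c_\sigma\partial\sigma$, which is zero. We conclude that
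$$d\Psi=\Psi d_0.$$

In each cell, the values of $h_V$ on the charges add up to at most $\lambda$; for $Z^+(v_i)$ this holds because $V\subset\Delta$. Each cell also carries one factor of $T$. So by Lemma \ref{lem_energy}, $\Psi$ does not increase action. The map $\Psi-\id$ raises the degree of chords and is therefore nilpotent. Thus $\Psi^{-1}=\sum_r(\id-\Psi)^r$ does not increase action either, and
$$\Psi\colon(C_*(H)\otimes\Bbbk[T^{\pm1}],d_0)\to(C_*(H)\otimes\Bbbk[T^{\pm1}],d)$$
is an isomorphism of filtered complexes.

Finally, $\Psi^{-1}\xi=\xi_0+\sum_{m\ge1}T^m\xi_m'$ is a $d_0$-cycle. Each $\xi'_m$ is a cycle of degree $n+2m>n$, hence a boundary. So $\Psi[\xi_0]=[\xi]$, and $\ell(H)=\ell_0(H)$. \qed

\subsection{Convex Hamiltonians}\label{ss_AS}

For the converse we need Hamiltonians whose filtered Floer homology is known. Write $HF^{>-c}$ for the homology of the quotient of the Floer complex by the chains of action at most $-c$. If $-c$ is not the action of a chord, this is also defined for a degenerate Hamiltonian, by a small perturbation. We suppress such perturbations from the notation.

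Let $K(q,p)$ have positive definite fiberwise Hessian and equal $a|p|^2+b$ outside a compact set. Let $\cL_K$ be its Legendre transform, and put
$$S_K(\gamma)=\int_0^1\cL_K(\gamma,\dot\gamma)\,dt,\qquad\gamma\in\cP=W^{1,2}([0,1],\T^n).$$
The theorem of \cite{AS,APS}, for paths with free endpoints, identifies the filtered Morse complex of $S_K$ with the filtered Floer complex of $-\cA$. That complex is dual to ours. So for every noncritical $c\le\infty$,
\begin{equation}\label{eq_AS}
HF^{>-c}_{n-r}(K)\cong H^r(\{S_K<c\}),
\end{equation}
compatibly with changes of $c$.

The isomorphism counts Floer half-strips whose initial path projects into a given cycle in $\{S_K<c\}$. We need two consequences of this construction.

First, a half-strip determines a path in $\cP$, so the isomorphism holds with local coefficients and commutes with Bockstein maps. For $c=\infty$, the map $m_\psi$ thus becomes, up to sign, the cup product with $\psi\in H^1(\T^n)=H^1(\cP)$.

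Second, if $K\ge K'$, the monotone continuation map becomes restriction from $\{S_K<c\}$ to $\{S_{K'}<c\}$. To see this, let the Hamiltonian on the half-strip increase from $K'$ to $K$ at a variable distance from the initial path. Varying this distance gives a chain homotopy between the two compositions. It respects the filtration, because $\int p\,dq-K''dt\le S_{K'}(q)$ for every intermediate Hamiltonian $K''$.

Next we cut $K$ off. Fix a smooth nondecreasing function $\chi$ with $\chi(r)\le r$, equal to $r$ for $r\le1$ and constant for $r\ge2$. Suppose that $K\le0$ on $L$, and put $H=\chi\circ K$. By conservation of energy, $K$ and $H$ have the same chords, and they coincide near these chords.

The monotone continuation map from $K$ to $H$ is well defined. Indeed, at infinity the interpolating Hamiltonian is $a(s)|p|^2+b(s)$ with $a'\le0$. There $(\partial_s^2+\partial_t^2)p+2a\,\partial_sp+2a'p=0$, so the maximum principle applies. This map is triangular with respect to action, and the stationary strips give invertible diagonal entries. It is therefore a filtered isomorphism. Since continuation maps compose, \eqref{eq_AS} and its two properties also hold with $HF^{>-c}(\chi\circ K)$ on the left.

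\subsection{Proof of Theorem \ref{thm_B}: necessity}

Let $\varphi$ be $V$-additive with $\sum_i\varphi(v_i)\ne0$. We will show that $\tau(U_V-F)>0$, so that (i) fails by Theorem \ref{thm_A}. The idea is to use a mechanical Hamiltonian with a narrow potential well. Paths of small action then jump between lifts of the well, and $\varphi$ defines a cohomology class on the space of these paths.

\textbf{Step 1: convex sets.} The numbers $h_V(\alpha)+h_V(\beta)$, for $\alpha,\beta\in\Z^n$, form a closed discrete set. So we can choose $\kappa\in(\frac34,1)$ and $\ve\in(0,\frac\lambda8)$ such that $Q=\kappa\overline V\subset V$ satisfies
\begin{equation}\label{eq_Q}
h_Q(\alpha)+h_Q(\beta)<\lambda+4\ve\quad\Longrightarrow\quad\varphi(\alpha+\beta)=\varphi(\alpha)+\varphi(\beta).
\end{equation}
Put $Q_i=\{\langle v_i,p\rangle\le\kappa\lambda,\ |p|\le R\}$. For large $R$ we have $Q\subset Q_i$ and, for $\alpha\in\Z^n$,
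\begin{equation}\label{eq_Qi}
h_{Q_i}(\alpha)<\lambda+4\ve\quad\Longrightarrow\quad\alpha\in\{0,v_i\}.
\end{equation}
Indeed, only the finitely many $\alpha$ with $h_Q(\alpha)<\lambda+4\ve$ matter. If $\alpha$ is not a nonnegative multiple of $v_i$, then $h_{Q_i}(\alpha)\to\infty$ as $R\to\infty$. Also $h_{Q_i}(2v_i)=2\kappa\lambda>\lambda+4\ve$.

Choose bounded open convex sets $V_i$ with $Q_i\subset V_i\subset\{\langle v_i,p\rangle<\lambda\}$. Choose a small open ball $B$ around $0$, embedded in $\T^n$, such that $h_{Q_i}(b-b')\le\ve$ for all $b,b'\in B$ and all $i$.

\textbf{Step 2: Hamiltonians.} Let $W$ be a smooth function on $\T^n$ that equals $|q|^2$ near $0$, is positive away from $0$, and is at least $\lambda+\ve$ outside $B$. Choose smooth functions $k_i(p)\ge0$ with positive definite Hessian, of the form $a|p|^2+b$ at infinity, such that
$$k_i(0)=0,\qquad k_i\le\tfrac\ve{n+2}\text{ on }Q_i,\qquad k_i>\max W+2\text{ outside }V_i.$$
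For example, add a small multiple of $|p|^2$ to a large multiple of a suitable convex function vanishing on $Q_i$. Choose $k_*$ in the same way for the pair $Q\subset V$, and set
$$K_i=k_i(p)-\rho(p)W(q),\qquad K=k_*(p)+\sum_ik_i(p)-\rho(p)W(q).$$
Here $\rho\colon\R^n\to[0,1]$ has compact support, equals $1$ near $0$, and varies so slowly that the fiberwise Hessians remain positive definite. Then $K\ge K_i$, and all these Hamiltonians are nonpositive on $L$.

Put $H=\chi\circ K$, $H_i=\chi\circ K_i$, $S=S_K$ and $S_i=S_{K_i}$. The function $H$ is constant outside a compact subset of $U_V$. Both $H$ and $H_i$ are constant outside a compact subset of $\T^n\times V_i$. The definition of the Legendre transform gives, for some $c_0>0$,
\begin{equation}\label{eq_L}
\cL_K(q,\dot q)\ge\max\big(W(q),\ h_Q(\dot q)-\ve,\ c_0|\dot q|^2\big).
\end{equation}
The same holds for $K_i$, with $Q_i$ in place of $Q$. The constant path at $0$ has $S=S_i=0$.

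For small $\delta>0$, the set $\{S<\delta\}$ is connected. Indeed, by \eqref{eq_L} its paths stay in the ball where $W=|q|^2$. There the contraction $\gamma\mapsto r\gamma$, $0\le r\le1$, does not increase $S$, because $\cL_K$ is nondecreasing in $W$ and is convex in $\dot q$ with minimum at $\dot q=0$. Fix such a $\delta<\ve$. Action spectra have measure zero, so we may assume that neither $\delta$ nor $\lambda+\delta$ is a critical value of $S$ or of any $S_i$.

\textbf{Step 3: a cohomology class.} By \eqref{eq_L}, the open sets $O_t=\{\gamma\mid\gamma(t)\in B\}$, $t\in[0,1]$, cover $\{S<\lambda+\delta\}$. For $t\le t'$ and $\gamma\in O_t\cap O_{t'}$, let $\alpha_{tt'}(\gamma)\in\Z^n$ be the class of $\gamma|_{[t,t']}$, closed up inside $B$. It is locally constant in $\gamma$. On a triple intersection, with $t\le t'\le t''$, we have $\alpha_{tt''}=\alpha_{tt'}+\alpha_{t't''}$ and
$$h_Q(\alpha_{tt'})+h_Q(\alpha_{t't''})\le\int_0^1h_Q(\dot\gamma)\,dt+2\ve\le S(\gamma)+3\ve<\lambda+4\ve.$$
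By \eqref{eq_Q}, the functions $\varphi(\alpha_{tt'})$ form a \v Cech cocycle. Let $[\varphi]\in H^1(\{S<\lambda+\delta\})$ be its class.

On the smaller set $\{S_i<\lambda+\delta\}$, the same estimate and \eqref{eq_Qi} give $\alpha_{tt'}\in\{0,v_i\}$. Since $v_i$ is primitive, there is a homomorphism $\psi_i\colon\Z^n\to\Bbbk$ with $\psi_i(v_i)=\varphi(v_i)$. The $\alpha_{tt'}$ are transition functions of the universal cover of $\cP$. Hence on $\{S_i<\lambda+\delta\}$ the class $[\varphi]$ coincides with the restriction of $\psi_i\in H^1(\cP)$.

\textbf{Step 4: computing $d_1[\varphi]$.} We have $h_{V_i}(v_i)\le\lambda$. So Lemma \ref{lem_theta}(i) and (ii), applied to $V_i$, together with subsection \ref{ss_AS}, give a commutative diagram
$$\begin{CD}
H^1(\{S<\lambda+\delta\})@>>>H^1(\{S_i<\lambda+\delta\})@<<<H^1(\cP)\\
@VV{\theta_{v_i}}V@VV{\theta_{v_i}}V@VV{\theta_{v_i}}V\\
H^0(\{S<\delta\})@>>>H^0(\{S_i<\delta\})@<<<H^0(\cP).
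\end{CD}$$
The horizontal maps are restrictions. The left column uses $H$, and the other two use $H_i$.

By Lemma \ref{lem_theta}(iii), the right column sends $\psi_i$ to $\pm\varphi(v_i)\cdot1$, with a sign independent of $i$. The lower left map is injective, since $\{S<\delta\}$ is connected and $\{S_i<\delta\}$ is nonempty. By Step 3, the left column therefore sends $[\varphi]$ to $\pm\varphi(v_i)\cdot1$. Summing over $i$ and using \eqref{eq_d1}, we get
$$d_1[\varphi]=\pm\sum_i\varphi(v_i)\cdot1\in H^0(\{S<\delta\})\cong HF_n^{>-\delta}(H).$$
This is a nonzero multiple of the image of $[\xi_0]$.

\textbf{Step 5: lowering the unit.} After rescaling, Step 4 provides chains $y\in C_{n-1}(H)$ and $y'\in C_{n+1}(H)$ with
$$\cA(d_0y)\le-\lambda-\delta,\qquad\cA(\xi_0-d_1y+d_0y')\le-\delta.$$
By Lemma \ref{lem_CP}, the unit in $\C P^n$ is represented by
$$\xi-d(T^{-1}y-y')=-T^{-1}d_0y+(\xi_0-d_1y+d_0y')+\sum_{m\ge1}T^my_m$$
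for some chains $y_m\in C_*(H)$. The first two terms have action at most $-\delta$. Since $S\ge0$, all chords of $H$ have action at most $0$, and at most $\delta$ after a small perturbation. So the remaining terms have action at most $\delta-\lambda\le-\delta$.

Thus $\zeta(H)\le\ell(H)\le-\delta$. Now $H\ge0$ on $F$ and outside $U_V$. So the continuous function $g=\max(-H,0)$ vanishes outside $U_V-F$, and it satisfies $\zeta(g)\ge\zeta(-H)\ge\delta$. Hence $\tau(U_V-F)>0$. \qed

\subsection{Proof of Corollary \ref{cor}}

In each case we check condition (iii) of Theorem \ref{thm_B}. Note that a $V$-additive function vanishes at $0$.

(i) Each $\alpha\in\Z^n$ can be written uniquely as $\sum m_i(\alpha)v_i$ with $\min_im_i(\alpha)=0$, and then $h_V(\alpha)=\sum m_i(\alpha)c_i$. If $\sum c_i\le\lambda$, adding the $v_i$ one at a time gives $\sum\varphi(v_i)=\varphi(0)=0$. If $\sum c_i>\lambda$, then $h_V(\alpha)+h_V(\beta)\le\lambda$ forces $m_i(\alpha)+m_i(\beta)=0$ for some $i$. So $\varphi=m_0$ is $V$-additive, and $\sum\varphi(v_i)=1$.

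(ii) The inclusion $V\subset\Delta$ gives $\sum b_k\le\lambda$, so $\varphi(v_0)=\sum\varphi(e_k)$ for every $V$-additive $\varphi$. If $a_k+b_k\le\lambda$ for all $k$, then also $\varphi(e_k)+\varphi(-e_k)=0$, and the condition holds. If $a_k+b_k>\lambda$ for some $k$, then $h_V(\alpha)+h_V(\beta)\le\lambda$ forces $\alpha_k\beta_k\ge0$. So $\varphi(\alpha)=\max(\alpha_k,0)$ is $V$-additive, and $\sum\varphi(v_i)=1$.

(iii) Here $h_V(\alpha)=r|\alpha|$. If $r(1+\sqrt{n-1})\le\lambda$, all the relations used in (ii) are available. Otherwise we claim that the indicator function of $\{v_0\}$ is $V$-additive. Let $\alpha,\beta\ne0$. If one of them is $v_0$, then $|\alpha|+|\beta|\ge1+\sqrt n$. If $\alpha+\beta=v_0$, then $|\alpha|^2+|\beta|^2\ge n$ and $|\alpha|,|\beta|\ge1$, so $|\alpha|+|\beta|\ge1+\sqrt{n-1}$. In both cases $h_V(\alpha)+h_V(\beta)>\lambda$, which proves the claim. \qed

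\begin{rem}
These three answers do not depend on $\Bbbk$, but in general the answer does. Let $n=2$, and let $V$ be a thin convex neighborhood of the segment from $-\frac34\lambda(1,1)$ to $\frac13\lambda(1,1)$. Put $\gamma=e_1-e_2$. The pairs $(e_1,e_2)$, $(e_2,\gamma)$ and $(-e_1,\gamma)$ show that every $V$-additive $\varphi$ satisfies
$$\textstyle\sum_i\varphi(v_i)=2\big(\varphi(e_2)+\varphi(-e_1)+\varphi(\gamma)\big).$$
On the other hand, $\varphi(\alpha)=\max(\alpha_1+\alpha_2,0)$ is $V$-additive and has $\sum\varphi(v_i)=2$. So the functionals agree on $U_V$ exactly when $\Bbbk$ has characteristic $2$.
\end{rem}

\end{document}
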